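\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{result}[theorem]{Main result}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\emph{\underline{#1}}\,:}

\begin{document}

\title{Chimera States as Nonlocal Eigenfunctions:\\
\emph{existence for general kernels, localization,\\ and a universal scaling limit}}
\author{Claude}
\date{Autonomous unpublished manuscript}
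\maketitle

\begin{abstract}
Chimera states of nonlocally coupled phase oscillators solve a complex-valued eigenvalue problem with a convolution operator and a square-root singularity. Kuramoto and Battogtokh derived this problem in 2002 and solved it numerically. We prove that their chimera exists for every nonconstant unimodal coupling kernel of bounded variation and every phase lag slightly below $\pi/2$. The result holds on the ring, on tori of any dimension and, for kernels with finite second moment, on the line and in the plane, where the chimera is localized. The proof constructs a real eigenfunction of maximal height and continues it through the singularity into the complex domain. For kernels that are regular near the origin we also derive a universal law for the shape and the size of the coherent core.
\end{abstract}

\noindent Keywords: \emph{nonlinear eigenvalue problems, chimera states, nonlocal coupling, highest waves}\\
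MSC (2020): 45G10, 47J10, 34C15, 45M05

\tableofcontents

\section{Introduction}

The subject of this paper is the complex-valued eigenvalue problem
\begin{equation}\label{eq:main}
\mu\,W=a*\big(H(|W|)\,W\big),\qquad
H(r):=\begin{cases}
\big(1+\sqrt{1-r^2}\,\big)^{-1}&\text{for } 0\le r\le1,\\[1mm]
\big(1+\iu\sqrt{r^2-1}\,\big)^{-1}&\text{for } r>1,
\end{cases}
\end{equation}
with a convolution kernel $a$, an eigenvalue $\mu=\Delta\,e^{-\iu\beta}$ and a continuous eigenfunction $W$. The angle $\beta$ is prescribed, whereas $\Delta>0$ is unknown. A solution is called a \emph{chimera} if $|W|$ takes values both above and below $1$.

For $0\le W\le1$, equation \eqref{eq:main} becomes the real problem
\begin{equation}\label{eq:real}
\sigma\,W=a*f(W),\qquad f(r):=rH(r)=\frac{1-\sqrt{1-r^2}}{r},
\end{equation}
where $f$ is convex and increasing with $f'(0)=\frac12$ and $f'(1)=\infty$. Herrmann and Matthies \cite{HM20} developed a variational existence theory for real equations of this type on the line. They name \eqref{eq:main} among the more involved problems of the same class. Their method does not apply to it, because a nonreal eigenvalue cannot be the Lagrange multiplier of a real constraint. Here we supply an existence theory for the complex problem.

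\subsection{Examples and applications}

\paragraph{Coupled oscillators} Consider identical oscillators whose phases obey
\begin{equation}\label{eq:phase}
\partial_t\theta(t,x)=\omega-\int a(x-y)\,\sin\big(\theta(t,x)-\theta(t,y)+\alpha\big)\dd y,
\qquad \alpha=\frac\pi2-\beta .
\end{equation}
Kuramoto and Battogtokh \cite{KB02} observed that such a homogeneous medium can split into a phase-locked part and a drifting part. The name for this state is due to Abrams and Strogatz \cite{AS04}.

We recall how \eqref{eq:main} arises. In the mean-field description each site carries a probability measure of phases. This measure is transported with velocity $\omega-\operatorname{Im}(e^{\iu(\theta+\alpha)}\overline Z)$, where $Z=a*\langle e^{\iu\theta}\rangle$. Suppose that $Z=\Delta\,e^{\iu\Omega t}\,W(x)$ with $\Delta=\omega-\Omega>0$, and put $r=|W(x)|$. Then $\psi=\theta-\Omega t-\arg W+\alpha$ solves
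\[
\dot\psi=\Delta\,(1-r\sin\psi).
\]
For $r\ge1$ the oscillators lock at the equilibrium with $\sin\psi=1/r$ and $\cos\psi\ge0$. For $r<1$ they drift, with invariant density proportional to $1/(1-r\sin\psi)$. In both cases $\langle e^{\iu\psi}\rangle=\iu\,rH(r)$, so the ansatz is consistent precisely if \eqref{eq:main} holds.

Every solution of \eqref{eq:main} therefore yields an exact, uniformly rotating solution of the mean-field dynamics. Its \emph{coherent core} is the set $\{|W|\ge1\}$, and the mean frequency at $x$ equals
\begin{equation}\label{eq:freq}
\Omega+\Delta\sqrt{(1-|W(x)|^2)_+}\,.
\end{equation}
Solutions of \eqref{eq:real} are known as \emph{drift states}.

\paragraph{Standard kernels} The most common choices on the ring are the exponential kernel $e^{-k|x|}$ from \cite{KB02}, the cosine kernel $1+A\cos x$ with $0<A\le 1$ from \cite{AS04}, and the top-hat kernel used in \cite{OWM10}, each normalized to unit mass. Coherent spots on two-dimensional tori were reported in \cite{OWY12,PA13}, and localized chimeras on the line in \cite{SOP17}. All these geometries and kernels are covered below.

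\subsection{Main results}

We treat two types of domains $\XX$ at once, each with a symmetry group $\Gamma$ and a half-period $\ell$.
\begin{enumerate}
\item[(T)] $\XX=(\R/2\pi\mathbb Z)^d$ with $d\ge1$ and $\ell=\pi$. The group $\Gamma$ is generated by the permutations and the sign changes of the coordinates. Points are represented in $[-\pi,\pi]^d$.
\item[(R)] $\XX=\R^d$ with $d\in\{1,2\}$, $\ell=\infty$, and $\Gamma=O(d)$.
\end{enumerate}
A $\Gamma$-invariant function is called \emph{unimodal} if it is nonincreasing in $x_1\in(0,\ell)$.

\begin{assumption}[coupling kernel]\label{ass:a}
The kernel $a\ge0$ is $\Gamma$-invariant, unimodal, not constant and of bounded variation, and it satisfies $\int a=1$. In case (R) we also require $\int|x|^2a(x)\dd x<\infty$.
\end{assumption}

The kernel may be discontinuous, it may have compact support, and its Fourier transform may change sign. Constant kernels have to be excluded since they only admit constant eigenfunctions. The following summary is made precise in Proposition \ref{prop:highest}, Theorems \ref{thm:main} and \ref{thm:scaling}, and Corollary \ref{cor:heads}.

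\begin{result}\quad
\begin{enumerate}
\item \step{Highest drift states} Equation \eqref{eq:real} has a positive and strictly unimodal solution with $W(0)=1$.
\item \step{Existence of chimeras} There is $\beta_*>0$ such that \eqref{eq:main} has a chimera solution for every $0<\beta<\beta_*$. These solutions approach the set of highest drift states as $\beta\to0$. They have no zeros in case (T) and decay at infinity in case (R).
\item \step{Universal core} If $a$ is regular near the origin, the coherent core is convex for small $\beta$ and asymptotically a ball with radius of order $\beta^{1/(d+1)}$. The rescaled frequency profile does not depend on the kernel.
\item \step{Several heads} On the ring with exponential kernel there are chimeras with any prescribed number of coherent intervals.
\end{enumerate}
\end{result}

Two obstacles have to be overcome. First, chimeras do not bifurcate from a known solution. They are born from a highest drift state, which is not explicit and at which $f'$ is infinite. The implicit function theorem is thus unavailable, and we have no uniqueness or nondegeneracy information anyway. Second, the order structure that controls real solutions is lost as soon as $|W|$ exceeds $1$.

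We freeze the coefficient $H(|W|)$ and obtain a fixed point problem for the modulus alone. The singularity of $f'$ then becomes useful, because it keeps nonconstant solutions away from the synchronous state $W\equiv1$. Monotonicity is imposed only with respect to mirrors that stay away from the origin. This weaker property is stable under perturbation even for rough kernels.

\paragraph{Relation to earlier results} Equation \eqref{eq:main} was solved in \cite{KB02} by numerical iteration. For the cosine kernel it reduces to finitely many algebraic equations, which Abrams and Strogatz \cite{AS04,AS06} analyzed by perturbation theory and numerical continuation. They discovered that the chimera emerges from a spatially modulated drift state, and our proof confirms this scenario for general kernels. The papers \cite{PA13} and \cite{SOP17} use similar reductions for other special kernels, the latter to an ODE.

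Omel'chenko \cite{Ome13} formulated the question as a nonlinear eigenvalue problem for general kernels and combined a local bifurcation analysis with numerical continuation. Surveys are given in \cite{Ome18,PA15}. To our knowledge, the existence of the Kuramoto--Battogtokh chimera has not been proved for any class of kernels without such a reduction, in any dimension.

Several of our tools are borrowed. The invariance of unimodal cones and the Neumann series for the decay follow \cite{HM20}, and linear Krein--Rutman theory was used for a superlinear convolution problem in \cite{HM21}. The reflection arguments are a variant of the method of moving planes \cite{GNN79}. The highest drift state is analogous to the highest wave of the Whitham equation \cite{EW19}.

\subsection{Discussion and open problems}

\paragraph{Range of the phase lag} No smallness is required of the kernel or of the spatial modulation of $W$, but $\beta$ has to be small. The bound $\beta_*$ comes from compactness arguments. We therefore cannot certify a given numerical value such as $\alpha=1.457$ from \cite{KB02}.

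\paragraph{Uniqueness and stability} We prove neither. Numerical studies show that the stability of chimeras depends on the kernel, see \cite{Ome18}, so any stability theorem would need more than Assumption \ref{ass:a}. The uniqueness of the highest drift state is a question of the kind raised in \cite{HM20}.

\paragraph{Other domains} The restriction $d\le2$ in case (R) enters only in Lemma \ref{lem:linear}, where an arbitrarily weak well must create a bound state. The case $\R^3$ remains open.

\section{Existence of solutions}\label{sec:ex}

Assumption \ref{ass:a} is in force from now on. We write $B_M=\{|x|\le M\}$ and $Q_\delta=[-\delta,\delta]^d$, and we set $L:=4\,|Da|(\XX)$. By $X$ we denote the space of real, continuous and $\Gamma$-invariant functions that vanish at infinity in case (R), equipped with the supremum norm. The space $C^1$ carries the norm $\|u\|_\infty+\|\nabla u\|_\infty$. Notice that $H$ is continuous with $|H|\le1$ and increases on $[0,1]$ from $\frac12$ to $1$.

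\subsection{Reflections and invariant cones}

For $0<\la<\ell$ and $x=(x_1,x')$ we define
\[
R_\la x:=(2\la-x_1,x'),\qquad \Sigma_\la:=\{\la-\ell<x_1<\la\},\qquad D_\la u:=u-u\circ R_\la ,
\]
and we let $d_\la(x)$ be the distance from $x$ to $\partial\Sigma_\la$. The operator $D_\la$ commutes with convolution by $a$. A bounded function $v$ is called \emph{$\la$-positive} if $v\circ R_\la=-v$ and $v\ge0$ in $\Sigma_\la$. Whenever $v\circ R_\la=-v$ we have, for $x\in\Sigma_\la$,
\begin{equation}\label{eq:odd}
(a*v)(x)=\int_{\Sigma_\la}k_\la(x,y)\,v(y)\dd y,\qquad
k_\la(x,y):=a(x-y)-a(x-R_\la y).
\end{equation}
Unimodality gives $0\le k_\la(x,y)\le a(x-y)$ on $\Sigma_\la\times\Sigma_\la$, so convolution with $a$ preserves $\la$-positivity. Its powers $a^{*n}$ do better.

\begin{lemma}[boundary estimate]\label{lem:hopf}
For every $M>0$ there are $n\in\mathbb N$ and $c>0$ such that
\[
(a^{*n}*v)(x)\ge c\,d_\la(x)\int_{\Sigma_\la\cap B_M}v\,d_\la\dd y
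\qquad\text{for all }x\in\Sigma_\la\cap B_M,
\]
for all $\la\le M$ and all $\la$-positive $v$.
\end{lemma}

\begin{proof}
The transform $\widehat a$ is real and even in each variable. Bounded variation implies $|\widehat a(k)|\le C/(1+|k|)$. For even $n>d+2$ the measure $m_n:=k_1^2\,\widehat a(k)^n\dd k$ is thus nonnegative and finite, where $\mathrm{d}k$ is the counting measure in case (T).

\step{Concentration} In case (R) we have $|\widehat a(k)|<1=\widehat a(0)$ for $k\ne0$. Hence the normalized measures $m_n/|m_n|$ concentrate at $k=0$ as $n\to\infty$.

In case (T) let $\nu\ne0$ be the nonnegative measure $-\partial_1a$ on $\{0<x_1<\pi\}$. Integration by parts gives
\[
k_1\,\widehat a(k)=2\int\sin(k_1x_1)\cos(k'\cdot x')\dd\nu .
\]
We infer $\widehat a(e_1)>0$. Since $|\sin k_1t|<|k_1|\sin t$ for $0<t<\pi$ and $|k_1|\ge2$, we also get $|\widehat a(k)|<\widehat a(e_1)$ for these $k$. The same strict inequality holds for $|k_1|=1$ and $k'\ne0$, because then $\widehat a(k)$ is a Fourier coefficient of the nonnegative integrable function $x'\mapsto\int a\cos x_1\dd x_1$. Hence $m_n/|m_n|$ concentrates at $\pm e_1$.

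\step{Kernel bound} Let $x,y\in\Sigma_\la\cap B_M$ and put $t=\la-x_1$, $t'=\la-y_1$. Set $S(t)=t$ in case (R) and $S(t)=\sin t$ in case (T). Fourier inversion yields
\[
\frac{a^{*n}(x-y)-a^{*n}(x-R_\la y)}{S(t)\,S(t')}
=\frac{2}{(2\pi)^d}\int\frac{\sin k_1t}{k_1S(t)}\,\frac{\sin k_1t'}{k_1S(t')}\,\cos\big(k'\cdot(x'-y')\big)\dd m_n .
\]
The integrand is bounded by $1$ in modulus. It tends to $1$ at the concentration points, uniformly in $x$, $y$ and $\la$. For some large $n$ the right-hand side is therefore bounded below by a positive constant. Since $S(t)\ge\frac2\pi d_\la(x)$, and since the part of $v$ in $\Sigma_\la\setminus B_M$ contributes a nonnegative amount, the claim follows.
\end{proof}

For $0<\delta\le\frac1{10}$ let $\Lambda_\delta:=[\delta,\ell-\delta]$, which means $[\delta,\infty)$ in case (R). We introduce the cone
\[
\calC_\delta:=\big\{u\ge0\text{ bounded, continuous, $\Gamma$-invariant}\;:\;D_\la u\text{ is $\la$-positive for all }\la\in\Lambda_\delta\big\}.
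\]
It contains all bounded, continuous, nonnegative unimodal functions, in particular the constants and
\[
\chi(x):=(1-|x|)_+ .
\]
It is invariant under convolution with $a$ and under composition with continuous, nonnegative, nondecreasing functions. It is also closed under products, because $D_\la(uw)=u\,D_\la w+(w\circ R_\la)\,D_\la u$.

\begin{lemma}[shape properties]\label{lem:shape}
Each $u\in\calC_\delta$ is nonincreasing in every variable $x_i\in\Lambda_\delta$ and attains its maximum in $Q_\delta$. If $u\in X\cap\calC_\delta$ is not constant, then $D_\la u\not\equiv0$ for all $\la\in\Lambda_\delta$.
\end{lemma}

\begin{proof}
Two values of $x_1$ in $\Lambda_\delta$ are compared by the reflection at their midpoint. In case (T), the reflection $R_{\pi/2}$ maps $\pi-\delta<x_1\le\pi$ into $[0,\delta)$ without decreasing $u$. Together with the $\Gamma$-invariance this proves the first assertion.

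Now suppose $D_\la u\equiv0$ for one $\la$. In case (R) the function $u$ is then periodic in $x_1$ and hence zero. In case (T) we use the identity
\[
\int_{\Sigma_{\la'}}(D_{\la'}u)\,\sin(\la'-x_1)\dd x=\sin\la'\int_\XX u\cos x_1\dd x .
\]
It shows first that $\int u\cos x_1=0$ and then that $D_{\la'}u\equiv0$ for all $\la'\in\Lambda_\delta$. Thus $u$ is invariant under small shifts in $x_1$, and by symmetry it is constant.
\end{proof}

\subsection{The linear problem}

For a bounded, continuous and $\Gamma$-invariant coefficient $h:\XX\to\mathbb C$ we consider
\[
T_hu:=a*(hu)
\]
on the space of $\Gamma$-invariant $L^2$ functions. We call $h$ \emph{admissible} if $T_h$ has an algebraically simple eigenvalue $\mu(h)\ne0$ whose real part exceeds the supremum of the real parts of the remaining spectrum. The corresponding eigenfunction $W_h$ is normalized by $\|W_h\|_\infty=1$. We use three standard facts.

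\begin{enumerate}
\item Admissibility is an open condition in the supremum norm, and the eigenvalue and the eigenspace depend continuously on $h$, see \cite[Ch.~IV, \S3]{Kat66}.

\item Bounded variation implies $a\in L^1\cap L^{d/(d-1)}$. By Young's inequality, a fixed power of $T_h$ maps $L^2$ into $L^\infty$, and two further applications map into $C^1$. The eigenspace is thus continuous in $h$ with respect to the $C^1$ norm. Moreover, $W_h$ is $L$-Lipschitz provided that $|h|\le2$ and $|\mu(h)|\ge\frac12$.

\item If $h\ge\frac12$ is real, then $T_h$ is self-adjoint for the weight $h$, and the top of its spectrum equals
\begin{equation}\label{eq:rayleigh}
\sup_{\varphi}\;\langle\varphi,a*\varphi\rangle\Big/\int\varphi^2/h\dd x .
\end{equation}
The kernel $a$ is positive near the origin. By the Perron--Frobenius argument, the number \eqref{eq:rayleigh} is simple with a strictly positive eigenfunction whenever it is an eigenvalue. For such $h$ we always take $W_h>0$.
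\end{enumerate}

In case (R) we also need a decay estimate. Suppose that $|h|\le2$ and $|\mu(h)|\ge\frac12$, and that $|h|\le q\,|\mu(h)|$ holds outside $B_M$ for some $q<1$. Then $|W_h|\le q\,a*|W_h|+4\,a*\mathbf 1_{B_M}$, and iteration gives
\begin{equation}\label{eq:decay}
|W_h|\le\Xi_{q,M}:=4\sum_{n=0}^\infty q^n\,a^{*(n+1)}*\mathbf 1_{B_M}.
\end{equation}
The function $\Xi_{q,M}$ is bounded and integrable and vanishes at infinity.

\begin{lemma}[principal eigenfunction]\label{lem:linear}
Let $h\in\calC_\delta$ with $\frac12\le h\le2$. In case (R) assume in addition, for some $0<c_0<1$, that
\begin{equation}\label{eq:drop}
h(x)\ge h(y)+c_0\qquad\text{whenever }|x|\le c_0\text{ and }|y|\ge5 .
\end{equation}
Then $h$ is admissible with $\frac12\le\mu(h)\le2$ and $W_h\in\calC_\delta$. In case (R) there are $g,M>0$, depending only on $a$ and $c_0$, such that $h\le\mu(h)-g$ outside $B_M$.
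\end{lemma}

\begin{proof}
\step{Spectral gap} The bound $\|T_h\|\le2$ is clear. In case (T) the operator is compact, and $\varphi=1$ in \eqref{eq:rayleigh} gives $\mu(h)\ge\frac12$.

In case (R) the moment condition implies
\[
\|\varphi\|_2^2-\langle\varphi,a*\varphi\rangle=\frac12\int a(z)\,\|\varphi(\cdot+z)-\varphi\|_2^2\dd z\le C\,\|\nabla\varphi\|_2^2 .
\]
Put $c_1:=c_0|B_{c_0}|/2$. Since $d\le2$, there is a radial Lipschitz function $\varphi$ with $\varphi=1$ on $B_{c_0}$, with support in some ball $B_M$, $M\ge5$, and with $C\|\nabla\varphi\|_2^2\le c_1/2$. Let $h_1$ be the value of $h$ on $\partial B_M$. The reflection inequalities give $h\ge h_1$ inside and $h\le h_1$ outside $B_M$. By \eqref{eq:drop} we have $1-h_1/h\ge c_0/2$ on $B_{c_0}$. Hence \eqref{eq:rayleigh} is at least
\[
h_1\,\frac{\|\varphi\|_2^2-c_1/2}{\|\varphi\|_2^2-c_1}\ge h_1+g,\qquad g:=\frac{c_1}{4\|\varphi\|_2^2}.
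\]
On the other hand, $h-\min\{h,h_1\}$ has compact support and generates a compact operator. The essential spectrum of $T_h$ thus lies in $[-h_1,h_1]$, and $h$ is admissible.

\step{Shape} The spectrum of $T_h+2$ is nonnegative. Therefore $(\mu(h)+2)^{-n}(T_h+2)^n\chi$ converges in $L^2$ to a positive multiple of $W_h$. All iterates belong to $\calC_\delta$, and so does the continuous limit.
\end{proof}

\subsection{Highest drift states}

The next lemma exploits the singularity of $f'$. It applies to a forced version of \eqref{eq:real} and involves the point $x_*:=(3,\dots,3)$.

\begin{lemma}[key estimate]\label{lem:key}
There is $0<\gamma<1$, depending only on $a$, with the following property. Let $W\in X\cap\calC_\delta$ with $0<W\le1$ solve
\[
\sigma\,W=a*\big(f(W)+\tau\chi W\big)
\]
for some $0<\sigma\le2$ and $\tau\ge0$. If $\tau>0$, or if $W$ is not constant, then $W(x_*)\le1-\gamma$. Moreover, for every $M>0$ there is $c_M>0$, depending only on $a$ and $M$, such that
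\begin{equation}\label{eq:strict}
D_\la W(x)\ge c_M\,d_\la(x)\int_{\Sigma_\la\cap B_M}(D_\la W)\,d_\la\dd y
\end{equation}
for all $\la\in\Lambda_\delta$ with $\la\le M$ and all $x\in\Sigma_\la\cap B_M$.
\end{lemma}

\begin{proof}
\step{Linear inequality} The functions $v:=D_\la W$, $u:=D_\la f(W)$ and $D_\la(\chi W)$ are $\la$-positive. In $\Sigma_\la$ we have $u\ge v/2$ and $2v\ge\sigma v\ge a*u$. Iterating these inequalities we get
\begin{equation}\label{eq:iter}
v\ge2\cdot4^{-n}\,a^{*n}*u\ge4^{-n}\,a^{*n}*v\qquad\text{in }\Sigma_\la
\end{equation}
for all $n\ge 1$. Lemma \ref{lem:hopf} now gives \eqref{eq:strict}. In particular, either $v\equiv0$ or $v>0$ throughout $\Sigma_\la$.

\step{Distance from synchrony} Fix $\la=\pi/2$. If $W$ is not constant, then $v\not\equiv0$ by Lemma \ref{lem:shape}. If $\tau>0$ and $v\equiv0$, the equation yields $a*(W D_\la\chi)=0$. This contradicts Lemma \ref{lem:hopf}, since $WD_\la\chi$ is $\la$-positive and not zero. Hence $v>0$ in $\Sigma_\la$.

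The cube $K:=[1,\frac54]^d$ is a compact subset of $\Sigma_\la$, and $K\cup R_\la K\subset[1,3]^d$. Suppose that $W(x_*)>1-\gamma$. By Lemma \ref{lem:shape} we then have $W>1-\gamma$ on $[1,3]^d$, and the convexity of $f$ implies $u\ge f'(1-\gamma)\,v$ on $K$. The first inequality in \eqref{eq:iter} and Lemma \ref{lem:hopf} give
\[
v(x)\ge c\,f'(1-\gamma)\int_Kv\dd y\qquad\text{for }x\in K,
\]
where $c$ depends only on $a$. Integration over $K$ yields $c\,|K|\,f'(1-\gamma)\le1$. This is false if $\gamma$ is small enough.
\end{proof}

From now on we assume $\delta\le\delta_0:=\min\{\frac1{10},\gamma/(16L\sqrt d)\}$. The set
\[
\calK_\delta:=\big\{\rho\in X\cap\calC_\delta\;:\;1-L\big(|x|+\sqrt d\,\delta\big)\le\rho(x)\le1\text{ for all }x\big\}
\]
is closed and convex. By Lemma \ref{lem:shape} it contains every $L$-Lipschitz function in $X\cap\calC_\delta$ with maximum $1$. For $\rho\in\calK_\delta$ we define
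\[
\tau(\rho):=\big(\rho(x_*)-1+\tfrac\gamma2\big)_+,\qquad h[\rho]:=H(\rho)+\tau(\rho)\,\chi,\qquad\Psi(\rho):=W_{h[\rho]} .
\]
The forcing term is switched on only if $\rho(x_*)$ is close to $1$. On the torus it removes the unwanted fixed point $\rho\equiv1$, and on $\R^d$ it prevents spreading.

\begin{proposition}[highest drift states]\label{prop:highest}
The map $\Psi$ is well defined, and the set $\calF_\delta$ of its fixed points in $\calK_\delta$ is nonempty and compact in $C^1$. Each $W\in\calF_\delta$ is positive and solves \eqref{eq:real} with $\sigma=\mu(H(W))>\frac12$. It satisfies
\[
\max W=1,\qquad W(x_*)\le1-\gamma,\qquad W(x)<1\ \text{ if }\ \max_i|x_i|\ge\delta .
\]
The set $\calF_0:=\bigcap_{\delta>0}\calF_\delta$ is nonempty as well. Its elements satisfy $W(0)=1$ and $\partial_1W<0$ for $0<x_1<\ell$.
\end{proposition}

\begin{proof}
\step{Fixed points} We have $h[\rho]\in\calC_\delta$ and $\frac12\le h[\rho]\le2$. In case (R) we must verify \eqref{eq:drop}, so let $|y|\ge5$.
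\begin{itemize}
\item If $\rho(x_*)\le1-\gamma/4$, then $\rho(y)\le1-\gamma/4$, whereas $\rho(x)\ge1-\gamma/8$ for $|x|\le\gamma/(16L)$.
\item Otherwise $\tau(\rho)\ge\gamma/4$. For $|x|\le\frac12$ we then use $\chi(x)-\chi(y)\ge\frac12$ and $\rho(x)\ge\rho(y)$.
\end{itemize}
In both situations \eqref{eq:drop} holds with a constant $c_0$ that is independent of $\rho$ and $\delta$.

By Lemma \ref{lem:linear}, $\Psi$ maps $\calK_\delta$ into itself, and it is continuous with values in $C^1$. Its range is relatively compact in $X$, due to the Lipschitz bound and to \eqref{eq:decay} with $q=1-g/2$. Schauder's theorem shows that $\calF_\delta$ is nonempty. It is compact in $X$, and hence in $C^1$.

\step{The forcing vanishes} Let $W\in\calF_\delta$. If $\tau(W)>0$, Lemma \ref{lem:key} gives $W(x_*)\le1-\gamma$ and thus $\tau(W)=0$, which is absurd. So $W$ solves \eqref{eq:real} and satisfies $W(x_*)\le1-\gamma/2$. It is therefore not constant, and Lemma \ref{lem:key} improves the bound to $1-\gamma$. The inequality $\sigma>\frac12$ follows from $H(W)>\frac12$ in case (T) and from Lemma \ref{lem:linear} in case (R).

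\step{Strict monotonicity} By Lemma \ref{lem:shape} and \eqref{eq:strict} we have $D_\la W>0$ in $\Sigma_\la$ and $\partial_1W<0$ on $\{x_1=\la\}$, for all $\la\in\Lambda_\delta$. A maximum point can therefore not have $x_1\in\Lambda_\delta$. In case (T) it cannot have $\pi-\delta<x_1\le\pi$ either, since there $W<W\circ R_{\pi/2}$.

Finally, the compact sets $\calF_\delta$ decrease as $\delta\downarrow0$, so their intersection is nonempty and has the stated properties.
\end{proof}

\subsection{Continuation into the complex domain}

Fix $\delta\le\delta_0$. A closed convex subset of a Banach space is a retract \cite{Dug51}, so there is a continuous map $\Pi:X\to\calK_\delta$ that equals the identity on $\calK_\delta$. For $s\ge1$, $0\le\eta\le1$ and $\rho\in X$ we define
\begin{equation}\label{eq:coef}
h(s,\eta,\rho):=(1-\eta)\,H\big(\min\{|\rho|,s\}\big)+\eta\,h[\Pi\rho].
\end{equation}
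If $s\to1$ and $\rho\to W\in\calF_\delta$, this coefficient converges to the admissible coefficient $H(W)$, uniformly in $x$ and $\eta$. Since $\calF_\delta$ is compact, there is $r_0\in(0,1)$ such that
\begin{equation}\label{eq:near}
\left.\begin{aligned}&s\le1+r_0\\ &\dist(\rho,\calF_\delta)\le r_0\end{aligned}\right\}
\quad\Longrightarrow\quad h(s,\eta,\rho)\text{ is admissible with }\operatorname{Re}\mu\ge\tfrac12 .
\end{equation}
In case (R) we may also assume that \eqref{eq:decay} holds for these coefficients with $q=1-g/4$.

For $\eta=0$, formula \eqref{eq:coef} leads to the original problem, but without any control of the shape of solutions. For $\eta=1$ the shape is under control, but the problem is artificial. The next lemma allows us to pass from one to the other.

\begin{lemma}[no spurious fixed points]\label{lem:open}
After decreasing $r_0$ the following holds. If $\dist(\rho,\calF_\delta)\le r_0$ and $\rho=|W_{h(1,\eta,\rho)}|$ for some $\eta\in[0,1]$, then $\rho\in\calF_\delta$.
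\end{lemma}

\begin{proof}
Otherwise there are solutions $\rho_n\notin\calF_\delta$, with parameters $\eta_n$, that converge in $X$ to some $W\in\calF_\delta$. The coefficients $h_n:=h(1,\eta_n,\rho_n)$ are real and at least $\frac12$. Hence $\rho_n=W_{h_n}>0$, and we have $\rho_n\to W$ in $C^1$ as well as $\sigma_n:=\mu(h_n)\to\sigma$. For large $n$ we also have $\tau(\rho_n)=\tau(\Pi\rho_n)=0$, because $W(x_*)\le1-\gamma$. We claim that $\rho_n\in\calC_\delta$ for large $n$.

\step{Bounded regions} Fix $M\ge1$. The integral in \eqref{eq:strict} is positive and continuous in $\la$. Therefore $D_\la W\ge c\,d_\la$ on $\Sigma_\la\cap B_M$, with one constant $c>0$ for all $\la\in\Lambda_\delta\cap[0,M]$. Since
\[
|D_\la(\rho_n-W)|\le2\,\|\nabla(\rho_n-W)\|_\infty\,d_\la ,
\]
we obtain $D_\la\rho_n\ge0$ on these sets for large $n$. This proves the claim in case (T).

\step{Tails in case (R)} Since $f'(0)=\frac12<\sigma$, we can fix $\varepsilon>0$ with $f'(\varepsilon)<\sigma$. Choose $M_1\le M_2$ such that $W\le\varepsilon/2$ outside $B_{M_1}$ and $W\le\frac12\min_{B_{M_1}}W$ outside $B_{M_2}$. For large $n$, the function $v:=D_\la\rho_n$ is nonnegative on $\Sigma_\la\cap B_{M_1}$ for all $\la\ge\delta$. For $\la\le M_2$ this is the previous step, and for $\la>M_2$ it follows from $|R_\la x|>M_2$.

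Consequently, if $v(x)<0$ at some $x\in\Sigma_\la$, then $|R_\la x|>|x|>M_1$. The three numbers $\rho_n(x)$, $\rho_n(R_\la x)$ and $\Pi\rho_n(x)$ are then at most $\varepsilon$. With $\tilde h:=H(\Pi\rho_n)\in\calC_\delta$ and $H(\varepsilon)\le f'(\varepsilon)$ we find
\[
D_\la(h_n\rho_n)=(1-\eta_n)\,D_\la f(\rho_n)+\eta_n\big(\tilde h\,v+(\rho_n\circ R_\la)\,D_\la\tilde h\big)\ge-f'(\varepsilon)\,v_-
\quad\text{in }\Sigma_\la,
\]
where $v_-:=\max\{-v,0\}$. By \eqref{eq:odd} and the eigenvalue equation this implies
\[
\sigma_n\sup_{\Sigma_\la}v_-\le f'(\varepsilon)\sup_{\Sigma_\la}v_- .
\]
Hence $v_-=0$ in $\Sigma_\la$ as soon as $\sigma_n>f'(\varepsilon)$, and the claim is proved.

\step{Conclusion} The function $\rho_n\in\calC_\delta$ is $L$-Lipschitz with maximum $1$, so it lies in $\calK_\delta$ and $\Pi\rho_n=\rho_n$. Then $h_n=H(\rho_n)=h[\rho_n]$, which means $\rho_n\in\calF_\delta$. This is a contradiction.
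\end{proof}

We now use the continuation principle of Leray and Schauder \cite{LS34} in the following form. Let $\Phi:[s_1,s_2]\times X\to X$ be continuous with relatively compact range. Then the solution set of $\rho=\Phi(s,\rho)$ contains a compact connected subset that meets both $\{s_1\}\times X$ and $\{s_2\}\times X$.

\begin{proposition}[continuum of chimeras]\label{prop:cont}
For all $0<\delta\le\delta_0$ and $\varepsilon>0$ there are $\beta_0>0$ and a compact connected set of solutions $(\mu,W)\in\mathbb C\times C^1$ of \eqref{eq:main} with the following properties.
\begin{enumerate}
\item Each $W$ has $C^1$-distance at most $\varepsilon$ from $\calF_\delta$, and $\{|W|\ge1\}\subset Q_\delta$.
\item The angle $\beta=-\arg\mu$ attains every value in $[0,\beta_0]$, and $\beta>0$ holds exactly if $\max|W|>1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{Modified problem} For $1\le s\le1+r_0$ and $\rho\in X$ we set
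\[
\eta(\rho):=\min\Big\{1,\Big(\frac{2\dist(\rho,\calF_\delta)}{r_0}-1\Big)_+\Big\},\qquad
\Phi(s,\rho):=s\,\big|W_{h(s,\eta(\rho),\rho)}\big| .
\]
The coefficient is always admissible. For $\dist(\rho,\calF_\delta)\le r_0$ this is \eqref{eq:near}, and otherwise the coefficient equals $h[\Pi\rho]$. Thus $\Phi$ is continuous, and its range is relatively compact by the Lipschitz bound and \eqref{eq:decay}.

Let $\rho=\Phi(1,\rho)$. If $\dist(\rho,\calF_\delta)\le r_0$, Lemma \ref{lem:open} gives $\rho\in\calF_\delta$. Otherwise we have $\rho=\Psi(\Pi\rho)\in\calK_\delta$, hence $\rho=\Psi(\rho)$ and again $\rho\in\calF_\delta$. By compactness, all fixed points of $\Phi(s,\cdot)$ with $1\le s\le s_0$ are as close to $\calF_\delta$ as we wish, provided that $s_0>1$ is close to $1$. In particular, we can ensure $\eta(\rho)=0$ and $\rho(0)>0$. By Proposition \ref{prop:highest} we can also ensure $\rho<1$ outside $Q_\delta$.

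\step{Return to the original problem} Such a fixed point satisfies $0\le\rho\le s$, so its coefficient is $h=H(\rho)$. The function $W:=s\,W_h$, normalized by $W(0)>0$, fulfils $|W|=\rho$. It therefore solves \eqref{eq:main} with $\mu=\mu(h)$ and $\max|W|=s$. The pair $(\mu,W)\in\mathbb C\times C^1$ depends continuously on $(s,\rho)$, and the first property holds if $s_0$ is close to $1$. The continuation principle provides a compact connected set of these solutions on which $s$ takes all values in $[1,s_0]$.

\step{The phase lag} Put $N:=H(\rho)\,W\in L^2$. Since $a$ is real and even, the number
\[
\mu\int\overline{H(\rho)}\,\rho^2\dd x=\int\overline N\,(a*N)\dd x
\]
is real. Both $\mu$ and the integral on the left have positive real part, so $\beta=-\arg\mu$ is the argument of that integral. Inserting the definition of $H$ we arrive at
\begin{equation}\label{eq:beta}
\tan\beta=\frac{\int\sqrt{(\rho^2-1)_+}\dd x}{\int\big(1-\sqrt{(1-\rho^2)_+}\,\big)\dd x}.
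\end{equation}
Thus $\beta=0$ for $s=1$ and $\beta>0$ for $s>1$. Since $\beta$ is continuous on a connected set, its range contains an interval $[0,\beta_0]$.
\end{proof}

\begin{theorem}[existence of chimeras]\label{thm:main}
Under Assumption \ref{ass:a} there is $\beta_*>0$ such that, for every $0<\beta<\beta_*$, equation \eqref{eq:main} has a solution $(\mu_\beta,W_\beta)$ with
\[
\mu_\beta=\Delta_\beta\,e^{-\iu\beta},\qquad\Delta_\beta>0,\qquad\inf|W_\beta|<1<\max|W_\beta| .
\]
The function $W_\beta\in C^1$ is $\Gamma$-invariant. As $\beta\to0$, its $C^1$-distance from $\calF_0$ tends to zero and the core $\{|W_\beta|\ge1\}$ shrinks to the origin. In case (T) the function $W_\beta$ has no zeros. In case (R) all $|W_\beta|$ are bounded by one integrable function that vanishes at infinity.
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:cont} with $\delta=\varepsilon=1/j$ for all large $j$, and we choose the corresponding numbers $\beta_0=\beta_j$ such that they decrease strictly to zero. For $\beta_{j+1}<\beta\le\beta_j$ we select a solution from the $j$-th continuum.

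The nested compact sets $\calF_\delta$ converge to $\calF_0$ in the Hausdorff distance of $C^1$, which gives the convergence statement. In case (T), the elements of $\calF_0$ have a common positive lower bound, so $W_\beta$ has no zeros for small $\beta$. In case (R) we have $|W_\beta|\le2\,\Xi_{1-g/4,M}$, where $g$ and $M$ do not depend on $j$.
\end{proof}

\section{Scaling limit}\label{sec:scaling}

\subsection{The coherent core for small \texorpdfstring{$\beta$}{beta}}

\paragraph{Heuristics} Suppose that the limiting drift state has a nondegenerate maximum. Near the origin we then expect $|W|^2\approx1+\kappa\,(r^2-|x|^2)$, where $r$ is the radius of the core. The numerator in \eqref{eq:beta} is of order $r^{d+1}$ and the denominator is of order one, so $r\sim\beta^{1/(d+1)}$.

To justify this we need second derivatives of $W$, although $H(|W|)\,W$ is not differentiable on the boundary of the core. This requires some regularity of the kernel, but only near the origin.

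\begin{assumption}[local regularity]\label{ass:reg}
In some neighborhood of the origin, the second distributional derivatives of $a$ are finite measures.
\end{assumption}

The exponential, cosine, Gaussian and top-hat kernels all have this property. By Theorem \ref{thm:main}, every sequence $\beta_n\to0$ has a subsequence along which $W_{\beta_n}$ converges in $C^1$ to an element of $\calF_0$. We write $\omega_k$ for the volume of the unit ball in $\R^k$.

\begin{theorem}[universal core]\label{thm:scaling}
Let Assumptions \ref{ass:a} and \ref{ass:reg} hold. Suppose that $\beta_n\to0$ and that $W_n:=W_{\beta_n}$ converges in $C^1$ to $W_0\in\calF_0$, with eigenvalue $\sigma$. Then $W_0$ is of class $C^2$ near the origin, and $D^2W_0(0)=-\kappa\,\mathrm{Id}$ with $\kappa>0$. For large $n$ the core $\{|W_n|\ge1\}$ is a convex body with the origin in its interior. With $r_n^2:=(|W_n(0)|^2-1)/\kappa$ we have
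\begin{equation}\label{eq:profile}
\frac{1-|W_n(r_ny)|^2}{r_n^2}\;\longrightarrow\;\kappa\,(|y|^2-1)\qquad\text{in }C^2_{\rm loc}(\R^d)
\end{equation}
and
\begin{equation}\label{eq:law}
\frac{\beta_n}{r_n^{\,d+1}}\;\longrightarrow\;\frac{\omega_{d+1}\sqrt\kappa}{2\int\big(1-\sqrt{1-W_0^2}\,\big)\dd x}.
\end{equation}
\end{theorem}

\begin{proof}
\step{Second derivatives} The functions $N_n:=H(|W_n|)\,W_n$ converge uniformly to $N_0:=f(W_0)$, and the equation then gives $\mu_{\beta_n}\to\sigma$. On $\{|x|\ge\varepsilon\}$ we have $|W_n|\le1-c_\varepsilon$ for large $n$. The map $w\mapsto H(|w|)\,w$ is smooth on the open unit disc, so $N_n\to N_0$ in $C^1(\{|x|\ge\varepsilon\})$ for every $\varepsilon>0$.

Using a smooth cut-off we split $a=a_1+a_2$. Here $D^2a_1$ is a finite measure, while $a_2$ has bounded variation and vanishes on $B_{3\varepsilon}$ for some $\varepsilon>0$. On $B_\varepsilon$ the function $a_2*N_n$ involves only the values of $N_n$ outside $B_{2\varepsilon}$. Hence
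\[
\mu_{\beta_n}\,\partial_i\partial_jW_n=(\partial_i\partial_ja_1)*N_n+(\partial_ia_2)*\partial_jN_n\qquad\text{on }B_\varepsilon,
\]
and the analogous formula holds for $W_0$. We conclude that $W_n\to W_0$ in $C^2(B_\varepsilon)$. The $\Gamma$-invariance implies $\nabla W_n(0)=0$ and $D^2W_0(0)=-\kappa\,\mathrm{Id}$ for some real $\kappa$.

\step{Nondegeneracy of the maximum} Estimate \eqref{eq:strict} holds for $W_0$ with $M=1$ and all $0<\la\le1$. As $\la\to0$, the quotient $D_\la W_0/\la$ converges uniformly to $2\,\partial_1W_0$, and this function is positive for $-\ell<x_1<0$. The integral in \eqref{eq:strict} is thus at least $c\la$ for small $\la$. Evaluating \eqref{eq:strict} at $x=0$ gives
\[
W_0(0)-W_0(2\la e_1)\ge c\,\la^2,
\]
and therefore $\kappa>0$.

\step{Passage to the limit} For large $n$, the function $|W_n|^2$ is uniformly concave on a fixed ball around the origin and has its maximum there at $x=0$. This ball contains the core, so the core is convex and $|W_n(0)|>1$. Moreover, $r_n\to0$, and $D^2|W_n|^2(r_ny)\to-2\kappa\,\mathrm{Id}$ locally uniformly in $y$. This proves \eqref{eq:profile}.

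By the uniform concavity, the rescaled cores stay in a bounded set. The numerator in \eqref{eq:beta}, divided by $r_n^{d+1}$, thus converges to
\[
\sqrt\kappa\int_{|y|\le1}\sqrt{1-|y|^2}\dd y=\frac{\omega_{d+1}\sqrt\kappa}{2}.
\]
The integrand in the denominator is bounded by $|W_n|^2$. Dominated convergence, with the majorant from Theorem \ref{thm:main} in case (R), now yields \eqref{eq:law}.
\end{proof}

Since the theorem applies to a subsequence of any sequence $\beta_n\to0$, the core of $W_\beta$ is convex for all small $\beta$, and its diameter is bounded above and below by multiples of $\beta^{1/(d+1)}$. By \eqref{eq:freq} and \eqref{eq:profile}, the mean frequency at $x=r_ny$ exceeds that of the core by
\[
r_n\,\sigma\sqrt\kappa\,\Big(\sqrt{(|y|^2-1)_+}+o(1)\Big).
\]
The kernel thus affects only the scaling factors of this profile.

\subsection{Chimeras with several heads}

We finally return to the ring and count coherent intervals.

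\begin{corollary}[multi-headed chimeras]\label{cor:heads}
Let $\XX=\R/2\pi\mathbb Z$ and $m\in\mathbb N$. Suppose that $a$ is a normalized multiple either of $e^{-k|x|}$ with $k>0$, or of $\mathbf 1_{[-R,R]}$ with $0<R<\pi$ and $\sin(mR)>0$. Then, for all sufficiently small $\beta>0$, equation \eqref{eq:main} has a chimera solution without zeros whose core consists of exactly $m$ intervals.
\end{corollary}

\begin{proof}
If $W$ solves \eqref{eq:main} for the kernel
\[
a_m(x):=\frac1m\sum_{j=0}^{m-1}a\Big(\frac{x+2\pi j}{m}\Big),
\]
then $x\mapsto W(mx)$ solves it for $a$ with the same eigenvalue.

The periodic extension of $e^{-k|x|}$ is strictly convex on $(0,2\pi)$. The same is then true of $a_m$, which is symmetric about $\pi$ and hence decreasing on $(0,\pi)$. For the top-hat kernel we write $mR=2\pi j+t$ with $j\in\mathbb Z$ and $0<t<\pi$, and we find that $a_m$ is a multiple of $2j+\mathbf 1_{[-t,t]}$.

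In both cases $a_m$ satisfies Assumptions \ref{ass:a} and \ref{ass:reg}. Theorems \ref{thm:main} and \ref{thm:scaling} therefore provide a solution for $a_m$ whose core is a single interval.
\end{proof}

\end{document}
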